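\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cN}{\mathcal{N}}

\title[Fermat Equations with Inert Coefficients]{Fermat Equations of Signature $(r,r,p)$ with Inert Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\in\{17,257,65537\}$, and let $C$ be an integer with no prime factor congruent to $1$ modulo $r$, which is neither a divisor of $16$ nor a multiple of $15$. We prove that, for all large primes $p$, the equation $x^r+y^r=Cz^p$ has no integer solution with $\gcd(x,y)=1$ and $z\neq0$. This is a case of a criterion which, for every non-zero $C$ not dividing $16$, gives the same conclusion for a positive proportion of the primes $r$.
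\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $r\geq5$ and a non-zero integer $C$, and consider the equation
\begin{equation}\label{eq}
x^r+y^r=Cz^p,
\end{equation}
where $p$ is prime. We call an integer solution \emph{primitive} if $\gcd(x,y)=1$ and $z\neq0$. Darmon and Granville \cite{dg} showed that each $p$ gives only finitely many primitive solutions, and the generalised Fermat conjecture predicts that only finitely many pairs $(x,y)$ occur as $p$ varies. Under the customary assumption on the prime factors of $C$, the prediction amounts to a positive answer to the following question:

\begin{quote}
Suppose that $|C|\geq3$ and that $C$ has no prime factor congruent to $1$ modulo $r$. Is (\ref{eq}) without primitive solutions once $p$ is large enough?
\end{quote}

For small $r$, the question has been studied by computing spaces of newforms; see Billerey \cite{bil}, Billerey and Dieulefait \cite{bd}, Dieulefait and Freitas \cite{df}, and Billerey, Chen, Dieulefait and Freitas \cite{bcdf}. For general $r$, Freitas \cite{fre} constructed Frey curves over real cyclotomic fields. Freitas and Najman \cite{fn}, Mocanu \cite{moc} and the preprint \cite{leg} rule out, under various hypotheses, solutions in which $x+y$ is divisible by $2$ or by $r$. Kara, Mocanu and \"Ozman \cite{kmo} obtain results that depend on a weak form of the Frey--Mazur conjecture. Recently, Freitas \cite{fre2} proved unconditionally that, for each $r\geq11$, the answer is positive for infinitely many~$C$.

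We do not answer the question for all pairs $(r,C)$. We answer it for a class of pairs described by elementary congruence conditions, with no restriction on the solution or on the parity of $C$. Say that an odd prime $q\neq r$ is \emph{auxiliary for $r$} if one of the following holds:
\begin{enumerate}
\item[(a)] $r\equiv1\pmod 4$, $r\equiv1\pmod{q-1}$, and $q$ is not a square modulo $r$;
\item[(b)] $q\equiv1\pmod 4$, $q\equiv-1\pmod r$, and $4q\leq(r-2)^2$.
\end{enumerate}
For instance, $3$ is auxiliary for every $r\equiv5\pmod{12}$, and $37$ is auxiliary for $19$.

\begin{thm}\label{main}
Let $r\geq5$ be a prime, and let $C$ be a non-zero integer which does not divide $16$. Suppose that every prime $\ell\neq r$ dividing $2C$ has even order modulo $r$, and that some auxiliary prime for $r$ does not divide $C$. Then there is an effectively computable constant $B(r,C)$ such that \emph{(\ref{eq})} has no primitive solution for any prime $p>B(r,C)$.
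\end{thm}

Together with \cite{dg}, this shows that, for such $r$ and $C$, only finitely many coprime pairs $(x,y)$ make $(x^r+y^r)/C$ a perfect power. When $r$ is a Fermat prime, the condition on orders is just the customary one.

\begin{cor}\label{fermat}
Let $r\geq17$ be a Fermat prime, and let $C$ be an integer with no prime factor congruent to $1$ modulo $r$. If $C\nmid16$ and $15\nmid C$, then \emph{(\ref{eq})} has no primitive solution for $p$ large enough. The same holds for $r=5$ if $C\nmid 16$ and $3\nmid C$.
\end{cor}

We can also fix the coefficient and let $r$ vary.

\begin{cor}\label{density}
Let $C$ be any non-zero integer which does not divide $16$. For all $r$ in a set of primes of positive density, \emph{(\ref{eq})} has no primitive solution for $p$ large enough in terms of $r$ and $C$.
\end{cor}

The proof starts from the method that Mazur applied to $x^p+y^p=\ell^{\alpha}z^p$ (see \cite[p.~204]{ser}), and that Freitas and Siksek \cite{fs} extended to totally real fields. One attaches a Frey curve $E$ to a solution and lowers the level of its mod $p$ representation. If $p$ is large, the resulting newform belongs to an elliptic curve $F$ with good reduction outside a fixed set $S$, and $F$ inherits some of the $2$-torsion of $E$. It remains to show that no such $F$ exists. This is normally done by listing newforms or by solving an $S$-unit equation, and both tasks grow with $C$.

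We choose a Frey curve for which neither is needed. Let $\zeta$ be a primitive $r$-th root of unity, and put
\begin{equation*}
\theta=\zeta+\zeta^{-1},\qquad\delta=\zeta-\zeta^{-1},\qquad K=\Q(\theta),\qquad L=\Q(\zeta)=K(\delta).
\end{equation*}
To a primitive solution we attach $N=(x+\zeta^2y)(x+\zeta^{-2}y)=(x-y)^2+\theta^2xy$ and the curve
\begin{equation}\label{frey}
E:Y^2=X^3+\delta^2(x-y)X^2-\delta^2NX
\end{equation}
over $K$. It comes from the linear relation between $x+y$, $x+\zeta^2y$ and $x+\zeta^{-2}y$, and is the analogue of the curve used for $r=3$ in \cite{dg}. Its $2$-division field is the CM field $L$. Mazur's method gives the following statement, which is proved in Section \ref{sec3}.

\begin{thm}\label{lower}
Suppose that every prime $\ell\neq r$ dividing $2C$ has even order modulo $r$, and let $q\nmid2rC$ be a prime. There is an effectively computable constant $B(r,C,q)$ with the following property. Let $(x,y,z)$ be a primitive solution of \emph{(\ref{eq})} with $p>B(r,C,q)$, and assume that
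\begin{equation}\label{hyp}
C\nmid16,\qquad\text{or}\qquad C\mid8\text{ and }\gcd(z,2r)>1.
\end{equation}
Then $E$ has good reduction at the primes above $q$, we have $q\nmid x+y$, and there is an elliptic curve $F:Y^2=X^3+aX^2+bX$ over $K$ such that
\begin{enumerate}
\item[(i)] $F$ has good reduction at every prime not dividing $2rC$;
\item[(ii)] $j(F)\notin\OO_K$;
\item[(iii)] $a^2-4b$ is a square in $L$;
\item[(iv)] $\#F(k_{\fq})=\#E(k_{\fq})$ for every prime $\fq\mid q$ of $K$, where $k_{\fq}=\OO_K/\fq$.
\end{enumerate}
\end{thm}

Property (iii) has a precedent in work of Bennett, Bruni and Freitas \cite{bbf} on sums of two cubes, where the curves that survive level lowering have, up to isogeny, discriminant $T^2$ or $-3T^2$.

Theorem \ref{main} is deduced in two steps. First, if the $2$-division field of $F$ is $L$, then $F$ has a Legendre invariant of absolute value $1$ at every place where $L/K$ does not split. These places include the infinite ones and all the primes of bad reduction. Kronecker's theorem then confines $F$ to a short list of $j$-invariants that is independent of $C$, and it follows that $F$ is isogenous to a curve with full $2$-torsion over $K$. Second, we show that at some prime above an auxiliary prime, the number of points of $E$ is not divisible by $4$.

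\begin{notat}
We write $v_{\fq}$ for the normalised valuation at a prime $\fq$ of $K$, and $\fr$ for the prime of $K$ above $r$. The element $\theta$ is a unit, and $\delta^2$ generates $\fr$. A bar denotes the non-trivial automorphism of $L/K$. A prime $\ell\neq r$ has even order modulo $r$ exactly when $-1$ is a power of $\ell$ modulo $r$, that is, when the primes of $K$ above $\ell$ are inert in $L$. We put $\Phi=(x^r+y^r)/(x+y)=\Norm_{K/\Q}(N)$.

For an elliptic curve $Y^2=X^3+aX^2+bX$ we set $b'=a^2-4b$ and $u=b'/b$, so that
\begin{equation}\label{inv}
\Delta=16b^2b',\qquad c_4=16(b+b'),\qquad j=256\,\frac{(u+1)^3}{u}.
\end{equation}
This curve is $2$-isogenous to $Y^2=X^3-2aX^2+b'X$, for which the pair $(b,b')$ becomes $(b',16b)$. Since $\delta^2=\theta^2-4$, the Frey curve has
\begin{equation}\label{bE}
b_E=-\delta^2N,\qquad b_E'=\delta^2\theta^2(x+y)^2.
\end{equation}
\end{notat}

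\section{Proof of Theorem \ref{main}}\label{sec2}

The first step is the following dichotomy. Nothing is assumed in it about the reduction of $F$ at the primes that do not split in $L$.

\begin{prop}\label{dich}
Suppose that $2$ has even order modulo $r$. Let $F:Y^2=X^3+aX^2+bX$ be an elliptic curve over $K$ with potentially good reduction at every prime of $K$ that splits in $L$, and suppose that $b'$ is a square in $L$. Then either $j(F)\in\OO_K$, or one of $b$ and $b'$ is a square in $K$.
\end{prop}

We obtain it from a more precise result.

\begin{prop}\label{kron}
Let $F$ be as in Proposition \ref{dich}, and assume that $b'$ is not a square in $K$. Then $u=\xi+\xi^{-1}-2$ for some root of unity $\xi\in L$.
\end{prop}
\begin{proof}
The polynomial $X^2+aX+b$ is irreducible over $K$ and splits over $L$, so its roots are $e$ and $\bar e$ for some $e\in L^{\times}$. Put $\xi=e/\bar e$. Then
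\begin{equation*}
u=\frac{(e-\bar e)^2}{e\bar e}=\xi+\xi^{-1}-2.
\end{equation*}
We claim that $v_{\fq}(u)\geq0$ for every prime $\fq$ of $K$.

If $\fq$ does not split in $L$, the prime of $L$ above it is fixed by conjugation. Hence $e$ and $\bar e$ have the same valuation there, $\xi$ is a unit there, and $v_{\fq}(u)\geq0$. If $\fq$ splits in $L$, then $\fq\nmid2$. A negative value of $v_{\fq}(u)$ would give $v_{\fq}(j(F))=2v_{\fq}(u)<0$ by (\ref{inv}), contrary to the hypothesis on $F$. This proves the claim.

Being a root of $T^2-(u+2)T+1$, the number $\xi$ is thus an algebraic integer. As $L$ is a CM field and $\xi\bar\xi=1$, all its complex conjugates have absolute value $1$. By Kronecker's theorem, $\xi$ is a root of unity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
We may assume that $b'$ is not a square in $K$, and take $\xi$ as in Proposition \ref{kron}. Every root of unity in $L$ has the form $\pm\eta^2$ with $\eta^r=1$.

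If $\xi=\eta^2$, then $a^2/b=u+4=(\eta+\eta^{-1})^2\neq0$, so $b$ is a square in $K$. If $\xi=-\eta^2$, then $u=-(\eta+\eta^{-1})^2$. For $\eta=1$ this gives $u=-4$ and $j(F)=1728$. For $\eta\neq1$ it is a unit, and $j(F)\in\OO_K$ by (\ref{inv}).
\end{proof}

For the second step we need a standard fact about finite fields.

\begin{lem}\label{four}
Let $G:Y^2=X^3+aX^2+bX$ be an elliptic curve over a finite field $k$ of odd order. Then $4\nmid\#G(k)$ if and only if neither $b$ nor $b'$ is a square in $k$.
\end{lem}
\begin{proof}
If $b'$ or $b$ is a square, then $G$ or the $2$-isogenous curve has full $2$-torsion over $k$, and isogenous curves have equally many points. If neither is a square, then $(0,0)$ is the only point of order $2$ in $G(k)$. By the duplication formula, a point $(X,Y)$ whose double is $(0,0)$ satisfies $X^2=b$. So $G(k)$ has no point of order $4$.
\end{proof}

\begin{prop}\label{aux}
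Let $q$ be auxiliary for $r$, and let $x,y$ be coprime integers with $q\nmid x+y$. Then there is a prime $\fq\mid q$ of $K$ at which the curve \emph{(\ref{frey})} has good reduction and $4\nmid\#E(k_{\fq})$.
\end{prop}
\begin{proof}
Let $f$ be the order of $q$ modulo $r$. In case (a), $(r-1)/f$ is odd and $4\mid f$. In case (b), $f=2$. In both cases there are $(r-1)/f$ primes $\fq\mid q$ in $K$, each is inert in $L$, and $\#k_{\fq}=q^{f/2}\equiv1\pmod4$. Thus $-1$ is a square in $k_{\fq}$, while $\delta^2$ is not.

Every prime factor of $\Phi$ is $r$ or is congruent to $1$ modulo $r$, so $N$ is a unit at $\fq$. By (\ref{bE}), $E$ has good reduction at $\fq$ and $b_E'$ is not a square in $k_{\fq}$. Moreover, $b_E$ is a non-square precisely when $N$ is a square. By Lemma \ref{four}, it suffices to find one $\fq\mid q$ modulo which $N$ is a square.

In case (a), we have $x^r+y^r\equiv x+y\pmod q$, so $\Phi\equiv1\pmod q$. An element of $k_{\fq}^{\times}$ is a square if and only if its norm to $\F_q$ is a square. Therefore
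\begin{equation*}
\prod_{\fq\mid q}\left(\frac{N}{\fq}\right)=\left(\frac{\Phi}{q}\right)=1.
\end{equation*}
The number of factors is odd, so one of them equals $1$.

In case (b), every $k_{\fq}$ is $\F_q$. If $q$ divides $x$, $y$ or $x-y$, then $N$ is congruent to $y^2$, $x^2$ or $\theta^2x^2$ respectively, and we are done. Assume then that $q\nmid xy(x^2-y^2)$, and that $N$ is a non-square modulo every $\fq\mid q$. This means that
\begin{equation*}
g(\eta)=x^2+y^2+xy(\eta+\eta^{-1})
\end{equation*}
is a non-square in $\F_q$ for each of the $r-1$ elements $\eta\in\F_{q^2}^{\times}$ of order $r$. On the other hand, $g(1)=(x+y)^2$ is a non-zero square.

Put $m=(q+1)/r$, an even integer prime to $q$. Choose a non-square $\nu\in\F_q$, let $U$ be the projective conic with affine equation $s^2-\nu t^2=1$, and put $w=s+t\sqrt{\nu}$. Over $\F_{q^2}$, the function $w$ is a coordinate on $U$, and it identifies $U(\F_q)$ with the subgroup of order $q+1$ in $\F_{q^2}^{\times}$. The function $g(w^m)$ is defined over $\F_q$. It has $2m$ simple zeros, given by $w^m=-x/y$ and $w^m=-y/x$, and two poles of even order $m$. So the smooth projective double cover $D$ of $U$ defined by $V^2=g(w^m)$ is geometrically irreducible, of genus $m-1$.

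The map $w\mapsto w^m$ is $m$-to-one from $U(\F_q)$ onto the $r$-th roots of unity. Hence only the $m$ points with $w^m=1$ lift to $D(\F_q)$, and $\#D(\F_q)=2m$. The Weil bound gives
\begin{equation*}
m(r-2)=q+1-\#D(\F_q)\leq2(m-1)\sqrt q<2m\sqrt q.
\end{equation*}
This contradicts $4q\leq(r-2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be an auxiliary prime for $r$ which does not divide $C$. Suppose that $(x,y,z)$ is a primitive solution with $p>B(r,C,q)$, and let $F$ be the curve given by Theorem \ref{lower}.

The prime $\fr$ ramifies in $L$, and the other primes of $K$ dividing $2rC$ are inert in $L$. So $F$ has good reduction at every prime that splits in $L$, and Proposition \ref{dich} applies. As $j(F)\notin\OO_K$, one of $b$ and $b'$ is a square in $K$. In other words, $F$ is $K$-isogenous to a curve with full $2$-torsion over $K$. This curve has good reduction at the primes above $q$, and its $2$-torsion injects under reduction. Hence $4$ divides $\#F(k_{\fq})=\#E(k_{\fq})$ for every $\fq\mid q$. Since $q\nmid x+y$, this contradicts Proposition \ref{aux}.
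\end{proof}

\begin{proof}[Proof of Corollary \ref{fermat}]
The group $\F_r^{\times}$ is a $2$-group, so every prime $\ell\not\equiv0,1\pmod r$ has even order modulo $r$. A Fermat prime $r\geq5$ satisfies $r\equiv1\pmod4$ and $r\equiv2\pmod3$, and also $r\equiv2\pmod5$ if $r\geq17$. By quadratic reciprocity, $3$ is auxiliary for $r$, and so is $5$ if $r\geq17$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Let $C_0$ be the product of the odd primes dividing $C$, and fix a prime $q\equiv-1\pmod{4C_0}$. The integers $8$, $(q-1)/2$, $q$ and $C_0$ are pairwise coprime. By Dirichlet's theorem, a positive proportion of the primes $r$ satisfy $r\equiv5\pmod8$ and $r\equiv1\pmod{(q-1)/2}$, and are non-squares modulo every prime dividing $qC_0$. For such $r$, quadratic reciprocity shows that every prime dividing $2qC_0$ is a non-square modulo $r$, and hence has even order. Moreover, $q$ satisfies (a) and does not divide $C$.
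\end{proof}

\begin{rem}
For $C=1$ and $C=2$, the solutions $(1,0,1)$ and $(1,1,1)$ exist for every $p$. Their Frey curves are those with $\xi=-\zeta^{-2}$ and $\xi=-1$ in Proposition \ref{kron}. The argument still restricts the solutions for such small coefficients.

\begin{prop}\label{small}
Suppose that $2$ has even order modulo $r$, that $r$ has an auxiliary prime, and that $C\mid8$. Then, for $p$ large enough, every primitive solution of \emph{(\ref{eq})} satisfies $\gcd(z,2r)=1$.
\end{prop}
\begin{proof}
An auxiliary prime is odd, so it does not divide $C$. If $\gcd(z,2r)>1$, then (\ref{hyp}) holds, and the proof of Theorem \ref{main} applies unchanged.
\end{proof}

The other two hypotheses of Theorem \ref{main} mark the limits of the method. At a prime of odd order modulo $r$ dividing $2C$, the number $\xi$ need not be a unit. Without an auxiliary prime, we have not excluded the case in which $b'$ is a square in $K$.
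\end{rem}

\section{Proof of Theorem \ref{lower}}\label{sec3}

We follow the pattern of \cite{fs}. Let $S$ be the set of primes of $K$ dividing $2rC$. In this section, ``$p$ is large'' means that $p$ exceeds an effectively computable constant depending only on $r$, $C$ and $q$. In particular, we assume that $p>2r|C|$, so that the primes above $p$ lie outside $S$. We write $I_{\fq}$ for an inertia group at $\fq$.

The results that we need from the literature are collected below, specialised to our field $K$. This field is totally real and abelian, and is ramified only at $r$.

\begin{thm}\label{cited}
Let $G$ be an elliptic curve over $K$ of conductor $\cN$, and let $p>r$ be a prime.
\begin{enumerate}
\item \emph{(\cite[Theorem 1.3]{fre})} If $G$ is semistable at the primes above $3$, then $G$ is modular.
\item \emph{(\cite[Theorem 6]{fs})} If $p$ exceeds an effective constant depending only on $K$, and $G$ is semistable at the primes above $p$, then $\bar\rho_{G,p}$ is irreducible.
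\item \emph{(\cite[Theorem 7]{fs})} Suppose that $G$ is modular, that $\bar\rho_{G,p}$ is irreducible, and that at each prime above $p$ the curve $G$ is semistable with minimal discriminant of valuation divisible by $p$. Let $\cN_p$ be obtained from $\cN$ by removing the primes of multiplicative reduction at which this valuation is divisible by $p$. Then $\bar\rho_{G,p}\cong\bar\rho_{\mathfrak f,\varpi}$ for a Hilbert newform $\mathfrak f$ of parallel weight $2$ and level $\cN_p$, and a prime $\varpi\mid p$ of its field of eigenvalues.
\item \emph{(\cite[Lemma 3.4]{fs})} For $\fq\nmid p$, the order of $\bar\rho_{G,p}(I_{\fq})$ is divisible by $p$ if and only if $v_{\fq}(j(G))$ is negative and not divisible by $p$.
\item \emph{(\cite[Corollary 2.2]{fs})} In \emph{(3)}, suppose that $\mathfrak f$ has rational eigenvalues, and that some $\fq\nmid p$ satisfies the equivalent conditions of \emph{(4)} and $p\nmid\#k_{\fq}\pm1$. Then there is an elliptic curve over $K$ of conductor $\cN_p$ with the same $L$-function as $\mathfrak f$.
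\end{enumerate}
\end{thm}

We first determine the local behaviour of the Frey curve.

\begin{lem}\label{local}
Under the hypotheses of Theorem \ref{lower}, and for $p$ large, the following hold.
\begin{enumerate}
\item[(i)] At every prime $\fq\nmid2r$, the model \emph{(\ref{frey})} is minimal and semistable, and it has bad reduction if and only if $\fq\mid N(x+y)$. If $\fq\notin S$, then $p\mid v_{\fq}(\Delta)$.
\item[(ii)] There is a prime $\fq_0\in S$ such that $v_{\fq_0}(j(E))$ is negative and not divisible by $p$.
\end{enumerate}
\end{lem}
\begin{proof}
We use some elementary properties of coprime $x$ and $y$ (see \cite[Section 2.1]{fre}). The factors $x+\zeta^iy$ of $x^r+y^r$, for $0\leq i<r$, are pairwise coprime away from $r$. Every prime factor of $\Phi$ other than $r$ is congruent to $1$ modulo $r$. Finally, $r\mid x^r+y^r$ if and only if $r\mid x+y$, and in that case $v_{\fr}(N)=v_r(\Phi)=1$.

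(i) By (\ref{bE}), $b_E$ and $b'_E$ agree with $N$ and $(x+y)^2$ up to units at $\fq$, so $\fq$ divides at most one of them. By (\ref{inv}), either $\Delta$ or $c_4$ is a unit at $\fq$. This gives the first assertion. If $\fq\notin S$, then $\fq$ is unramified in $L$, and the factors $x+\zeta^iy$ are pairwise coprime above $\fq$ with product $Cz^p$. Their valuations there are therefore multiples of $p$, and so is $v_{\fq}(\Delta)$.

(ii) Here $u=-\theta^2(x+y)^2/N$, and (\ref{inv}) shows that $v_{\fq}(j(E))=8v_{\fq}(2)-v_{\fq}(u)$ whenever $v_{\fq}(u)>0$. A prime $\ell\neq r$ dividing $2C$ is not congruent to $1$ modulo $r$, so it does not divide $\Phi$, and
\begin{equation*}
v_{\ell}(x+y)=v_{\ell}(C)+pv_{\ell}(z).
\end{equation*}
By (\ref{hyp}), at least one of the following three cases occurs.

Suppose that an odd prime $\ell\neq r$ divides $C$. For $\fq_0\mid\ell$, the valuation $v_{\fq_0}(j(E))=-2v_{\ell}(x+y)$ is negative and congruent to $-2v_{\ell}(C)$ modulo $p$.

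Suppose that $r\mid Cz$. Then $r\mid x+y$ and $v_r(x+y)=v_r(C)-1+pv_r(z)$. For $\fq_0=\fr$, the valuation $v_{\fr}(j(E))=1-(r-1)v_r(x+y)$ is negative and congruent modulo $p$ to the odd integer $1-(r-1)(v_r(C)-1)$.

Suppose that $32\mid C$, or that $C\mid8$ and $z$ is even. Then $v_2(x+y)\geq5$ and $v_2(C)\neq4$. For $\fq_0\mid2$, the valuation $v_{\fq_0}(j(E))=8-2v_2(x+y)$ is negative and congruent to $8-2v_2(C)$ modulo $p$.

In each case the valuation is congruent modulo $p$ to a non-zero integer bounded in terms of $r$ and $C$, which proves (ii).
\end{proof}

The next lemma detects property (iii) of Theorem \ref{lower} by counting points.

\begin{lem}\label{cheb}
Let $F$ be an elliptic curve over $K$ with good reduction outside $S$. Then at least one of the following holds:
\begin{enumerate}
\item[(A)] $F$ is $K$-isogenous to a curve $Y^2=X^3+aX^2+bX$ for which $a^2-4b$ is a square in $L$;
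\item[(B)] there is a prime $\fq\notin S$ which splits in $L$ and satisfies $4\nmid\#F(k_{\fq})$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $F(K)$ has no point of order $2$. As $[L:K]=2$, the group $\Gal(L(F[2])/L)$ contains an element of order $3$. By the Chebotarev density theorem for $L(F[2])/K$, this element is a Frobenius at some $\fq\notin S$. Then $\fq$ splits in $L$ and $\#F(k_{\fq})$ is odd.

Otherwise, write $F$ as $Y^2=X^3+aX^2+bX$ with $a,b\in\OO_K$. If $b'$ or $b$ is a square in $L$, then $F$ or its $2$-isogenous curve gives (A). If neither is, then some element of $\Gal(L(\sqrt b,\sqrt{b'})/L)$ moves both square roots, because a group is not the union of two proper subgroups. This element is a Frobenius at some prime $\fq\notin S$ of $K$ not dividing $bb'$. That prime splits in $L$, and (B) follows from Lemma \ref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
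Let $p$ be large. By Lemma \ref{local}(i), parts (1), (2) and (3) of Theorem \ref{cited} apply to $E$. So $\bar\rho_{E,p}\cong\bar\rho_{\mathfrak f,\varpi}$ for a newform $\mathfrak f$ whose level is supported on $S$. As $2$ and $3$ are unramified in $K$, conductor exponents of elliptic curves over $K$ are at most $8$. Hence $\mathfrak f$ lies in a finite, computable set that depends only on $r$ and $C$.

Let $\fq\notin S$ be a prime not dividing $p$, and put $n=\#k_{\fq}$. Comparing traces of Frobenius gives
\begin{equation}\label{trace}
a_{\fq}(\mathfrak f)\equiv a_{\fq}(E)\pmod{\varpi}\qquad\text{or}\qquad a_{\fq}(\mathfrak f)\equiv\pm(n+1)\pmod{\varpi},
\end{equation}
according as $E$ has good or multiplicative reduction at $\fq$. For each form in our finite set whose eigenvalues are not all rational, fix a prime $\fq\notin S$ with $a_{\fq}(\mathfrak f)\notin\Q$. By (\ref{trace}) and the Hasse bound, $p$ divides $n$ or one of finitely many non-zero norms. So, for $p$ large, $\mathfrak f$ has rational eigenvalues.

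By Lemma \ref{local}(ii) and Theorem \ref{cited}(5), there is now an elliptic curve $F$ over $K$, with good reduction outside $S$, such that $\bar\rho_{F,p}\cong\bar\rho_{E,p}$. The order of $\bar\rho_{F,p}(I_{\fq_0})$ is divisible by $p$, so $F$ has potentially multiplicative reduction at $\fq_0$ by Theorem \ref{cited}(4).

Suppose that $\fq\notin S$ and that $p>(\sqrt n+1)^2$. The integers $n+1\pm a_{\fq}(F)$ are positive and smaller than $p$, so the second congruence in (\ref{trace}) is impossible. Also $|a_{\fq}(E)-a_{\fq}(F)|\leq4\sqrt n<p$. Consequently,
\begin{equation}\label{equal}
E\text{ has good reduction at }\fq\qquad\text{and}\qquad\#E(k_{\fq})=\#F(k_{\fq}).
\end{equation}
For $p$ large, this applies to all $\fq\mid q$. Lemma \ref{local}(i) then shows that $q\nmid x+y$.

The isogeny class of $F$ is determined by $\mathfrak f$, so it belongs to a finite set. For each class in this set that fails (A), fix a prime $\fq$ as in Lemma \ref{cheb}(B). Such a prime can be found by a finite search. For $p$ large, (\ref{equal}) holds at all these primes. But they split in $L$, and $E$ has full $2$-torsion over $L$ by (\ref{bE}), so $4\mid\#E(k_{\fq})$ at each of them. Hence the class of $F$ satisfies (A).

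Replace $F$ by the isogenous curve in (A). This gives (iii). Good reduction, potentially multiplicative reduction and numbers of points are invariant under isogeny, so (i), (ii) and (iv) hold as well.
\end{proof}

\end{document}
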